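\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\numberwithin{equation}{section}

\DeclareMathOperator{\con}{Con}
\DeclareMathOperator{\cg}{Cg}
\DeclareMathOperator{\rgic}{RGICon}
\DeclareMathOperator{\cmic}{CMICon}
\DeclareMathOperator{\cov}{cov}
\newcommand{\sub}{\subseteq}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Ty}{\mathsf{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\qrsi}{\mathcal{Q}_{\mathrm{RSI}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Roman{claim}}

\begin{document}

\title[Global representations via critical congruences]
{Global representations via critical congruences}
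\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a quasivariety with a near-unanimity term whose relatively
subdirectly irreducible members, together with the trivial algebras,
form a universal class. Campercholi proved that each of its relatively
congruence-distributive members is a global subdirect product of
explicitly described, relatively globally indecomposable algebras. We
give a short, self-contained proof. Given an unsolvable system of
congruences, we take a maximal congruence above which it remains
unsolvable and show that the quotient is one of the prescribed factors.

The method also shows that a representation by relatively globally
indecomposable factors exists without the near-unanimity term, which is
needed only for their explicit description.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a short proof of Campercholi's global representation
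theorem for algebras with a near-unanimity term \cite[Theorem~36]{Cam}.
Beyond the basic theory of relative congruences, the proof uses only
compactness and Zorn's lemma.

The notion of a global subdirect product is due to Krauss and Clark
\cite{KC}. It asks of a subdirect product that elements which agree on
the overlaps of an open cover of the index set can be glued together.
Vaggione posed the problem of finding a small class of factors that
represents all members of a given quasivariety $\Q$ in this way
\cite[Problem~17]{Vag}. When $\Q$ has an $(r+1)$-ary near-unanimity
term, he showed that one can take the subalgebras of products of $r$
ultraproducts of relatively subdirectly irreducible algebras
\cite[Theorem~19]{Vag}.

Campercholi's theorem sharpens this under two further hypotheses: the
relatively subdirectly irreducible members of $\Q$ form a universal class
up to trivial algebras, and the algebra $\A$ to be represented is
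relatively congruence-distributive. It states that $\A$ is globally
represented by the quotients $\A/\theta$ for which the relative
congruence $\theta$ either is completely meet-irreducible or has between
$2$ and $r$ covers that do not form a Chinese remainder set. The factors
can moreover be taken to be relatively globally indecomposable
\cite[Corollary~37]{Cam}. The proof in \cite{Cam} first establishes an
infinitary Baker--Pixley theorem for congruence systems. It then orders
the minimal unsolvable finite subsystems of each size, constructs limits
of chains of such subsystems, and uses a lemma on almost solvable systems
to pass from a maximal one to one of greater size.

We maximize a single congruence instead. An unsolvable system has a
\emph{critical} congruence $\theta$, one that is maximal among those
above which the system cannot be solved. This $\theta$ is never in the
domain of the system, since the value at $\theta$ would be a solution
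above $\theta$. It is therefore enough to show that critical congruences
have the prescribed form. One application of the near-unanimity term
shows that $\theta$ is a meet of at most $r$ completely meet-irreducible
congruences, so the interval above $\theta$ is atomic with at most $r$
atoms. By maximality the system can be solved above each atom, and these
solutions witness the failure of the Chinese remainder property. This is
the proof of Theorem~\ref{thm:main}.

A second short argument shows that the quotient by a critical congruence
is relatively globally indecomposable, whether or not there is a
near-unanimity term. Hence that hypothesis can be deleted from
\cite[Corollary~37]{Cam} (Theorem~\ref{thm:rgi}).

Several ingredients come from earlier work. The language of systems is
that of \cite{Cam}, where Zorn's lemma is also applied to unsolvable
subsystems. The three preliminary lemmas are known; we give their sources
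and prove them again. Passing to a maximal congruence modulo which a
property fails is familiar from Birkhoff's theorem \cite{Bir} and from
work on Pierce sheaves of rings, such as \cite{BS}. Claim~\ref{cl:finite}
below replaces the infinitary Baker--Pixley theorem. It combines the use
of the near-unanimity term in \cite{BP} with the choice of a minimal
closed set, a device from Ransford's proof of the
Bishop--Stone--Weierstrass theorem \cite{Ran}.

Section~\ref{sec:prelim} contains the definitions and preliminary lemmas,
and Section~\ref{sec:critical} introduces critical congruences. The
representation theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:rgi} deals with the indecomposability of the factors.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{Cam}. Fix a quasivariety $\Q$ and an
algebra $\A\in\Q$. The \emph{relative congruences} of $\A$ are the
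congruences $\theta$ with $\A/\theta\in\Q$. They form an algebraic lattice
$\con_\Q(\A)$ with bounds $\Delta$ and $\nabla$, in which meets are
intersections and joins of nonempty chains are unions. Joins are written
$\sqcup$. We call $\A$ \emph{relatively congruence-distributive} (RCD) if
this lattice is distributive. We write $a\equiv_\theta b$ for
$\langle a,b\rangle\in\theta$, and $\cg_\Q(p)$ for the least relative
congruence containing the pair $p$.

For $\theta\in\con_\Q(\A)$, let $[\theta)$ be the set of relative
congruences containing $\theta$, and let $\cov(\theta)$ be the set of
upper covers of $\theta$. The interval $[\theta)$ is \emph{$n$-atomic} if
$|\cov(\theta)|=n$ and every member of $[\theta)$ other than $\theta$
contains a cover of $\theta$. Put
\[
\Gamma:=\cmic_\Q(\A),
\]
the set of completely meet-irreducible elements of $\con_\Q(\A)$, with
$\nabla$ excluded. Thus $\gamma\in\Gamma$ exactly when $\A/\gamma$ is in
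the class $\qrsi$ of relatively subdirectly irreducible members of $\Q$.
We need four standard facts (see \cite{Gor}).
\begin{enumerate}[label=(F\arabic*)]
\item Each $\theta\in\con_\Q(\A)$ is the intersection of the members of
$\Gamma$ containing it. The empty intersection is $\nabla$.
\item Each $\gamma\in\Gamma$ has a cover $\hat\gamma$ that is contained
in every relative congruence strictly above $\gamma$.
\item If $\A$ is RCD, each $\gamma\in\Gamma$ is \emph{meet-prime}: if it
contains the intersection of finitely many relative congruences, then it
contains one of them.
\item The map $\delta\mapsto\delta/\theta$ is an isomorphism from
$[\theta)$ onto $\con_\Q(\A/\theta)$.
\end{enumerate}

Let $\Omega\sub\con_\Q(\A)$. A family $\langle a_\mu:\mu\in\Omega\rangle$
in $A$ is \emph{compatible} if $a_\mu\equiv_{\mu\sqcup\nu}a_\nu$ for all
$\mu,\nu\in\Omega$. The set $\Omega$ is a \emph{Chinese remainder set}
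(CRS) if for each compatible family there is $a\in A$ with
$a\equiv_\mu a_\mu$ for all $\mu\in\Omega$.

For $r\geq2$, a term $M(x_0,\ldots,x_r)$ is a \emph{near-unanimity} (NU)
term for $\Q$ if, in every member of $\Q$, it takes the value $x$
whenever at least $r$ of its arguments equal $x$.

\medskip
\emph{Throughout the paper we assume that $\qrsi$ is almost universal},
that is, adding the trivial algebras to it gives a class axiomatized by
universal sentences. This class is then closed under isomorphisms,
subalgebras and ultraproducts.

\subsection{Compactness}

Put $K:=\Gamma\cup\{\nabla\}$. For $p\in A^2$ and $F\sub A^2$ let
\[
\e(p):=\{\gamma\in K:p\in\gamma\},\qquad
\e(F):=\{\gamma\in K:F\sub\gamma\}.
\]
Give $K$ the topology generated by the sets $\e(p)$ and their
complements. Every $\e(F)$ is closed, and it is clopen if $F$ is finite.
By (F1), $\bigcap\e(\theta)=\theta$ for all $\theta\in\con_\Q(\A)$.

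\begin{lem}[{cf.\ \cite[Corollary~6]{Vag}}]\label{lem:compact}
The space $K$ is compact and Hausdorff.
\end{lem}

\begin{proof}
Distinct points are separated by one of the clopen sets $\e(p)$. Let
$\mathcal U$ be an ultrafilter on $K$. The natural homomorphism from $\A$
to the ultraproduct $\bigl(\prod_{\gamma\in K}\A/\gamma\bigr)/\mathcal U$
has kernel $\kappa:=\{p:\e(p)\in\mathcal U\}$. By almost universality,
$\A/\kappa$ is trivial or belongs to $\qrsi$, so $\kappa\in K$. Every
subbasic neighborhood of $\kappa$ is in $\mathcal U$, so $\mathcal U$
converges to $\kappa$.
\end{proof}

\subsection{Covers}

\begin{lem}[{cf.\ \cite[Lemma~25]{Cam}}]\label{lem:atoms}
Let $\A$ be RCD, and let $\theta=\gamma_1\cap\cdots\cap\gamma_n$, where
$\gamma_1,\ldots,\gamma_n\in\Gamma$ are pairwise incomparable. Then
$[\theta)$ is $n$-atomic.
\end{lem}

\begin{proof}
Put $\mu_i:=\hat\gamma_i\cap\bigcap_{j\neq i}\gamma_j$. By (F3) we have
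$\mu_i\nsubseteq\gamma_i$, whereas $\mu_j\sub\gamma_i$ for $j\neq i$. So
the $\mu_i$ are pairwise incomparable and strictly contain $\theta$. If
$\alpha\in[\theta)\setminus\{\theta\}$, then $\alpha\nsubseteq\gamma_i$
for some $i$, and distributivity and (F2) give
\[
\alpha=\alpha\sqcup\theta=\bigcap_{j}(\alpha\sqcup\gamma_j)\supseteq\mu_i.
\]
It follows that the $\mu_i$ are exactly the covers of $\theta$, and that
$[\theta)$ is $n$-atomic.
\end{proof}

\subsection{Global subdirect products}

A family $\langle\eta_i:i\in I\rangle$ of congruences of $\A$ with
intersection $\theta$ determines a subdirect representation
$\A/\theta\to\prod_I\A/\eta_i$, and up to isomorphism every subdirect
representation of $\A/\theta$ arises in this way. Give $I$ the topology
generated by the equalizers $\{i:a\equiv_{\eta_i}b\}$, for $a,b\in A$. A
base consists of the sets
\[
N(F):=\{i\in I:F\sub\eta_i\},\qquad F\sub A^2\text{ finite}.
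\]
A \emph{patching system} is a family of pairs $\langle U_j,a_j\rangle$
such that the $U_j$ form an open cover of $I$, the $a_j$ belong to $A$,
and $a_j\equiv_{\eta_i}a_k$ whenever $i\in U_j\cap U_k$. A
\emph{solution} is an $a\in A$ with $a\equiv_{\eta_i}a_j$ whenever
$i\in U_j$. The representation is \emph{global} if every patching system
has a solution. A set $\Sigma$ of congruences is a \emph{global spectrum}
of $\A$ if $\bigcap\Sigma=\Delta$ and the representation
$\A\to\prod_{\delta\in\Sigma}\A/\delta$ is global.

A \emph{system} on a set $\Sigma$ of congruences is a map
$\Sy\colon\Sigma\to A$. A \emph{solution} of $\Sy$ is an $a\in A$ with
$a\equiv_\delta\Sy(\delta)$ for all $\delta\in\Sigma$. We call $\Sy$
\emph{continuous} if each $\delta\in\Sigma$ has a finite subset
$F_\delta$ such that
\begin{equation}\label{eq:cont}
\Sy(\delta)\equiv_\varepsilon\Sy(\varepsilon)
\quad\text{for all }\varepsilon\in\Sigma\text{ with }
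F_\delta\sub\varepsilon.
\end{equation}
These are the $\tau_{\mathrm e}$-systems of \cite{Cam}.

\begin{lem}[{cf.\ \cite[Lemma~14]{Cam}}]\label{lem:global}
The representation determined by $\langle\eta_i:i\in I\rangle$ is global
if and only if every continuous system on $\Sigma:=\{\eta_i:i\in I\}$ has
a solution.
\end{lem}

\begin{proof}
If $\Sy$ is continuous, then by \eqref{eq:cont} the pairs
$\langle N(F_\delta),\Sy(\delta)\rangle$, for $\delta\in\Sigma$, form a
patching system. Any solution of it solves $\Sy$, because
$i\in N(F_{\eta_i})$ for all $i$.

Conversely, let the pairs $\langle U_j,a_j\rangle$ form a patching
system. For each $\delta\in\Sigma$ choose an index $j(\delta)$ and a
finite $F_\delta\sub\delta$ with $N(F_\delta)\sub U_{j(\delta)}$, and put
$\Sy(\delta):=a_{j(\delta)}$. As $i\in U_{j(\eta_i)}$, we have
$a_j\equiv_{\eta_i}\Sy(\eta_i)$ whenever $i\in U_j$. Hence $\Sy$
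satisfies \eqref{eq:cont}, and any solution of $\Sy$ solves the patching
system.
\end{proof}

\section{Critical congruences}\label{sec:critical}

In this section $\Gamma\sub\Sigma\sub\con_\Q(\A)$, and $\Sy$ is a
continuous system on $\Sigma$. For $a\in A$ let
\[
W(a):=\{\gamma\in\Gamma:a\not\equiv_\gamma\Sy(\gamma)\}
\]
be the set of points of $\Gamma$ at which $a$ is wrong. Given
$\alpha\in\con_\Q(\A)$, we say that $a$ \emph{solves $\Sy$ above
$\alpha$} if $W(a)\cap\e(\alpha)=\emptyset$.

\begin{lem}\label{lem:basic}
Let $a,b\in A$ and $\alpha,\beta\in\con_\Q(\A)$.
\begin{enumerate}
\item The set $W(a)$ is clopen in $K$.
\item For each $\delta\in\Sigma$, the element $\Sy(\delta)$ solves $\Sy$
above $\delta$.
\item If $a$ solves $\Sy$ above $\alpha$ and $b$ solves $\Sy$ above
$\beta$, then $a\equiv_{\alpha\sqcup\beta}b$.
\item If $a$ solves $\Sy$ above $\alpha$ and $a\equiv_\alpha b$, then so
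does $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). We may assume $\Gamma\neq\emptyset$. The clopen sets $\e(F_\delta)$,
for $\delta\in\Gamma$, then cover $K$. By \eqref{eq:cont}, the set
$W(a)\cap\e(F_\delta)$ equals
$\e(F_\delta)\setminus\e(\langle a,\Sy(\delta)\rangle)$, which is clopen.
So $W(a)$ and its complement are both open.

Item (2) follows from \eqref{eq:cont}, and (4) is immediate. For (3),
we have $a\equiv_\gamma\Sy(\gamma)\equiv_\gamma b$ for every
$\gamma\in\Gamma$ containing $\alpha\sqcup\beta$, so (F1) applies.
\end{proof}

An \emph{obstruction} is a closed subset of $K$ that meets $W(a)$ for
every $a\in A$. Thus $\e(\alpha)$ is an obstruction exactly when no
element solves $\Sy$ above $\alpha$. A relative congruence is
\emph{critical} for $\Sy$ if it is maximal among the $\alpha$ with this
property.

\begin{lem}\label{lem:critical}
\leavevmode
\begin{enumerate}
\item The intersection of a nonempty chain of obstructions is an
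obstruction.
\item If $\Sy$ has no solution, then it has a critical congruence
$\theta$, and $\theta\notin\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). For each $a$, the members of the chain meet $W(a)$ in a chain of
nonempty closed sets. By Lemma~\ref{lem:compact} these have a common
point.

(2). An element that solves $\Sy$ above $\Delta$ is a solution of $\Sy$,
by items (2) and (3) of Lemma~\ref{lem:basic}. Hence $\e(\Delta)$ is an
obstruction. For a nonempty chain $C$ of relative congruences we have
$\e(\bigcup C)=\bigcap_{\alpha\in C}\e(\alpha)$, so (1) and Zorn's lemma
yield a critical congruence $\theta$. By Lemma~\ref{lem:basic}(2),
$\theta\notin\Sigma$.
\end{proof}

\section{The representation theorem}\label{sec:main}

Let $\Sigma_r(\A)$ consist of the members of $\Gamma$ together with those
$\theta\in\con_\Q(\A)$ such that $[\theta)$ is $n$-atomic for some $n$
with $2\leq n\leq r$, and $\cov(\theta)$ is not a CRS. The last sentence
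of the next result is \cite[Theorem~36]{Cam}.

\begin{thm}\label{thm:main}
Let $\Q$ have an $(r+1)$-ary NU term, let $\qrsi$ be almost universal,
and let $\A\in\Q$ be RCD. Then every $\Sigma$ with
$\Sigma_r(\A)\sub\Sigma\sub\con_\Q(\A)$ is a global spectrum of $\A$. In
particular, this is true of
\[
\cmic_\Q(\A)\cup\{\theta\in\con_\Q(\A):2\leq|\cov(\theta)|\leq r
\text{ and }\cov(\theta)\text{ is not a CRS}\}.
\]
\end{thm}

\begin{proof}
Since $\Gamma\sub\Sigma$, we have $\bigcap\Sigma=\Delta$. By
Lemma~\ref{lem:global}, it remains to solve every continuous system on
$\Sigma$. Suppose that such a system $\Sy$ has no solution.
Lemma~\ref{lem:critical} gives a critical congruence $\theta\notin\Sigma$;
in particular, $\theta\notin\Gamma$. The two claims below show that
$\theta\in\Sigma_r(\A)$, which is a contradiction.

\begin{claim}\label{cl:finite}
The interval $[\theta)$ is $n$-atomic for some $n$ with $2\leq n\leq r$.
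\end{claim}

\noindent By Lemma~\ref{lem:critical}(1) and Zorn's lemma, $\e(\theta)$
contains a minimal obstruction $Y$. Suppose that $Y$ has $r+1$ distinct
points, and choose pairwise disjoint open neighborhoods $V_0,\ldots,V_r$
of them. Each $Y\setminus V_i$ is a proper closed subset of $Y$, so it is
disjoint from $W(a_i)$ for some $a_i\in A$. Put
\[
a:=M^{\A}(a_0,\ldots,a_r),
\]
where $M$ is the NU term. Any $\gamma\in Y\cap\Gamma$ lies in at most one
$V_i$. Hence $a_i\equiv_\gamma\Sy(\gamma)$ for at least $r$ values of
$i$, and so $a\equiv_\gamma\Sy(\gamma)$. Thus $Y$ is disjoint from
$W(a)$, which is impossible. Therefore $|Y|\leq r$.

The relative congruence $\bigcap Y$ contains $\theta$, and
$\e(\bigcap Y)$ is an obstruction because it contains $Y$. By maximality,
$\theta=\bigcap Y$. Being an obstruction, $Y$ meets $\Gamma$, so its
inclusion-minimal members $\gamma_1,\ldots,\gamma_n$ belong to $\Gamma$.
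They are pairwise incomparable and have intersection $\theta$. Here
$n\leq r$, and $n\geq2$ because $\theta\notin\Gamma$. Now apply
Lemma~\ref{lem:atoms}.

\begin{claim}\label{cl:crs}
The set $\cov(\theta)$ is not a CRS.
\end{claim}

\noindent By the maximality of $\theta$, for each $\mu\in\cov(\theta)$
some $a_\mu$ solves $\Sy$ above $\mu$. These elements form a compatible
family by Lemma~\ref{lem:basic}(3). If $\cov(\theta)$ were a CRS, there
would be $a\in A$ with $a\equiv_\mu a_\mu$ for all $\mu\in\cov(\theta)$.
By Lemma~\ref{lem:basic}(4), $a$ would solve $\Sy$ above every cover of
$\theta$. Each $\gamma\in\Gamma$ containing $\theta$ differs from
$\theta$, so by Claim~\ref{cl:finite} it contains a cover of $\theta$.
Hence $a$ would solve $\Sy$ above $\theta$, although $\theta$ is
critical.
\end{proof}

\section{Globally indecomposable factors}\label{sec:rgi}

A member of $\Q$ is \emph{relatively globally indecomposable} (RGI) if
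each of its global representations with factors in $\Q$ has an injective
coordinate map. Let $\rgic_\Q(\A)$ be the set of relative congruences
$\theta$ for which $\A/\theta$ is RGI. This set contains $\Gamma$. The
algebra $\A$ is \emph{RGI-spectral} if $\rgic_\Q(\A)$ is a global
spectrum of $\A$.

The next lemma and theorem do not assume an NU term. The second paragraph
of the proof uses the argument behind \cite[Lemma~8]{Vag}.

\begin{lem}\label{lem:rgi}
Let $\A$ be RCD, let $\Gamma\sub\Sigma\sub\con_\Q(\A)$, and let $\theta$
be critical for a continuous system $\Sy$ on $\Sigma$. Then $\A/\theta$
is RGI.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:global}, there is
$\Phi\sub[\theta)\setminus\{\theta\}$ such that $\bigcap\Phi=\theta$ and
every continuous system on $\Phi$ has a solution. For each
$\varphi\in\Phi$ choose $\Ty(\varphi)\in A$ that solves $\Sy$ above
$\varphi$. The compact set $W(\Ty(\varphi))$ is disjoint from
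$\e(\varphi)=\bigcap_{p\in\varphi}\e(p)$, and hence from $\e(G_\varphi)$
for some finite $G_\varphi\sub\varphi$. If $G_\varphi\sub\psi\in\Phi$,
then $\Ty(\varphi)$ and $\Ty(\psi)$ both solve $\Sy$ above $\psi$, so
$\Ty(\varphi)\equiv_\psi\Ty(\psi)$ by Lemma~\ref{lem:basic}(3). Thus
$\Ty$ is a continuous system on $\Phi$, and it has a solution $a$. By
Lemma~\ref{lem:basic}(4), $a$ solves $\Sy$ above every $\varphi\in\Phi$.
So the set $R:=K\setminus W(a)$ contains every $\e(\varphi)$, and
therefore $\bigcap R\sub\bigcap\Phi=\theta$.

Since $\theta$ is critical, there is $\gamma\in W(a)\cap\e(\theta)$. No
$\delta\in R$ is contained in $\gamma$, for then $\delta\in\Gamma$ and
$a\equiv_\delta\Sy(\delta)\equiv_\gamma\Sy(\gamma)$. Hence the sets
$\e(p)$ with $p\notin\gamma$ cover $R$. By Lemma~\ref{lem:basic}(1), $R$
is compact, so finitely many of them, $\e(p_1),\ldots,\e(p_m)$, already
cover it. Consequently
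\[
\cg_\Q(p_1)\cap\cdots\cap\cg_\Q(p_m)\sub\bigcap R\sub\theta\sub\gamma.
\]
No $p_j$ belongs to $\gamma$, so this contradicts (F3).
\end{proof}

\begin{thm}\label{thm:rgi}
If $\qrsi$ is almost universal, then every RCD algebra $\A\in\Q$ is
RGI-spectral.
\end{thm}

\begin{proof}
The set $\Sigma:=\rgic_\Q(\A)$ contains $\Gamma$, so
$\bigcap\Sigma=\Delta$. A continuous system on $\Sigma$ with no solution
would have a critical congruence outside $\Sigma$, by
Lemma~\ref{lem:critical}. Lemma~\ref{lem:rgi} rules this out, and
Lemma~\ref{lem:global} finishes the proof.
\end{proof}

This is consistent with the converse proved in \cite[Theorem~43]{Cam},
which concerns factors of bounded subdirect width;
Theorem~\ref{thm:rgi} asserts no such bound. When there is an NU term,
the spectra $\rgic_\Q(\A)$ and $\Sigma_r(\A)$ coincide. This recovers the
description of the RGI algebras in \cite[Lemma~32(1)]{Cam}.

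\begin{prop}\label{prop:description}
Under the hypotheses of Theorem~\ref{thm:main},
$\rgic_\Q(\A)=\Sigma_r(\A)$.
\end{prop}

\begin{proof}
By (F4), whether $\theta$ belongs to either set depends only on
$\A/\theta$, which is again RCD. So it is enough to consider
$\theta=\Delta$. If $\A$ is RGI, then the global spectrum $\Sigma_r(\A)$
must contain $\Delta$.

Conversely, let $\Delta\in\Sigma_r(\A)$. We may assume
$\Delta\notin\Gamma$. Then every relative congruence other than $\Delta$
contains an atom, and there is a compatible family
$\langle a_\mu:\mu\in\cov(\Delta)\rangle$ for which no $a$ satisfies
$a\equiv_\mu a_\mu$ for all $\mu$. For each $\gamma\in\Gamma$ choose an
atom $\mu\sub\gamma$ and put $\Sy(\gamma):=a_\mu$. Compatibility gives
\[
a_\nu\equiv_\varepsilon\Sy(\varepsilon)\quad
\text{whenever }\nu\in\cov(\Delta)\text{ and }
\nu\sub\varepsilon\in\Gamma.
\]
Since each atom is generated by a single pair, $\Sy$ is a continuous
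system on $\Gamma$. The display also says that $a_\nu$ solves $\Sy$ above
$\nu$, so $\Sy$ can be solved above every relative congruence other than
$\Delta$. By Lemma~\ref{lem:basic}(3) and the choice of the family, it
cannot be solved above $\Delta$. Thus $\Delta$ is critical, and $\A$ is
RGI by Lemma~\ref{lem:rgi}.
\end{proof}

\begin{rem}
The set displayed in Theorem~\ref{thm:main} can be strictly larger than
$\rgic_\Q(\A)$, so atomicity should be read into the condition in
\cite[Lemma~32(2)]{Cam}. In the variety of bounded distributive lattices,
let $\A=\mathbf 3\times\mathbf B$, where $\mathbf 3$ is the three-element
chain and $\mathbf B$ is a nontrivial atomless Boolean lattice. Then
$\con(\A)\cong\con(\mathbf 3)\times\con(\mathbf B)$ has exactly two
atoms. They do not form a CRS, because the two atoms of $\con(\mathbf 3)$
do not. Yet $\A$ is not globally indecomposable, since a direct product
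of two algebras is a global subdirect product. Theorem~\ref{thm:main}
applies to both sets.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BP}
K.~A. Baker and A.~F. Pixley, \emph{Polynomial interpolation and the
Chinese remainder theorem for algebraic systems}, Math. Z. \textbf{143}
(1975), 165--174.

\bibitem{Bir}
G.~Birkhoff, \emph{Subdirect unions in universal algebra}, Bull. Amer.
Math. Soc. \textbf{50} (1944), 764--768.

\bibitem{BS}
W.~D. Burgess and W.~Stephenson, \emph{Rings all of whose Pierce stalks
are local}, Canad. Math. Bull. \textbf{22} (1979), 159--164.

\bibitem{Cam}
M.~Campercholi, \emph{Global representations of algebras with a
near-unanimity term}, arXiv:2609.01445, 2026.

\bibitem{Gor}
V.~A. Gorbunov, \emph{Algebraic Theory of Quasivarieties}, Consultants
Bureau, New York, 1998.

\bibitem{KC}
P.~H. Krauss and D.~M. Clark, \emph{Global subdirect products}, Mem.
Amer. Math. Soc. \textbf{17} (1979), no.~210.

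\bibitem{Ran}
T.~J. Ransford, \emph{A short elementary proof of the
Bishop--Stone--Weierstrass theorem}, Math. Proc. Cambridge Philos. Soc.
\textbf{96} (1984), 309--311.

\bibitem{Vag}
D.~Vaggione, the 2022 paper on global representations listed in the
bibliography of \cite{Cam}. Its statements and their numbers are cited
here as reported in \cite{Cam}, for attribution only.

\end{thebibliography}

\end{document}
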